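\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Simplest miniversal deformations of representations of tame and wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\maketitle

\begin{abstract}
Arnold found a normal form, with the least number of perturbed entries, for all complex matrices near a Jordan matrix. Garc\'\i a-Planas and Sergeichuk found such forms for real matrices, matrix pencils, and contragredient matrix pencils. We obtain them for the representations of every tame quiver over every field and, in terms of Belitskii's canonical form, for the representations of every quiver over $\mathbb C$. In the tame case they are assembled by closed formulas from a finite table, which does not depend on the representation. For the types $\tilde A_n$ and $\tilde D_n$, with any orientation, we give the table explicitly.
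\end{abstract}

\section{Introduction}\label{s1}

Representations are finite dimensional, over a field $\F$ that is arbitrary unless stated otherwise. We continue the work of Garc\'\i a-Planas and Sergeichuk \cite{gs}, who carried Arnold's theory of matrices depending on parameters \cite{arn} over to quivers.

A representation of a \emph{quiver} (a finite directed graph) is a system of vector spaces and linear mappings, indexed by its vertices and arrows. We call a connected quiver \emph{tame} if its graph is a Dynkin or an extended Dynkin diagram, and \emph{wild} otherwise. The tame quivers are those whose representations have been classified. Linear operators, matrix pencils, and contragredient pencils are the representations of the three quivers of types $\tilde A_0$ and $\tilde A_1$. The type $\tilde A_n$ covers all cycles of linear mappings, and $\tilde D_4$ covers quadruples of subspaces.

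The canonical form of a representation can jump under an arbitrarily small perturbation. A miniversal deformation is a family, with as few parameters as possible, to which all nearby representations can be brought by an analytic change of bases. It is called simplest if each parameter is added to a single entry. For an individual representation, such entries can be found by Gaussian elimination \cite[Corollary 2.1]{gs}. The problem is to describe them for all canonical forms at once.

Arnold \cite{arn} did this for complex operators. Real operators, pencils, and contragredient pencils were treated in \cite{gs}, which simplified the deformations of \cite{gal,eek}. Block triangular versions are given in \cite{ks}, operators over some other fields are treated in \cite{bss}, and the quivers of type $A_n$ in \cite{gsz}; see also the survey \cite{dmy}. We know of no other quivers for which the problem has been solved. Closely related are the bases of extension spaces for strings and quasi-simple bands over gentle algebras \cite{cps}, which apply to the type $\tilde A_n$, and the ``tree-shaped bases'' used in \cite{wei,kw} to construct indecomposable representations.

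We solve the problem for \emph{all quivers over an algebraically closed field}, reading the parameters off Belitskii's canonical form (Theorem \ref{tB}), and for \emph{all tame quivers over all fields} (Theorems \ref{tT} and \ref{tC}). In the tame case the canonical forms and their deformations are given by closed formulas, whose blocks come from a finite table. Theorem \ref{tD} gives the table for the types $\tilde A_n$ and $\tilde D_n$. For $\tilde E_6$, $\tilde E_7$, and $\tilde E_8$ we show how it is computed (Remark \ref{rE}), but we do not print it. For wild quivers over a field that is not algebraically closed, such as $\mathbb R$, we treat only direct sums of exceptional representations (Corollary \ref{cB}).

\section{Deformations and patterns}\label{s2}

Let $Q$ be a quiver. We give a representation $A$ by its matrices $A_\alpha$ and write $[A]$ for its dimension vector. We use the definitions of \cite{gs}. A \emph{deformation} of $A$ is a representation $\mathcal A(\lambda_1,\dots,\lambda_k)$ whose entries are power series, with $\mathcal A(\vec0)=A$. The series are convergent if $\F$ is $\mathbb C$ or $\mathbb R$, and formal otherwise. Two deformations are \emph{equivalent} if they differ by a change of bases that is given by power series and is the identity at $\vec 0$. A deformation $\mathcal A$ is \emph{versal} if each deformation of $A$ is equivalent to some $\mathcal A(\varphi_1(\vec\mu),\dots,\varphi_k(\vec\mu))$ with $\varphi_i(\vec0)=0$. It is \emph{miniversal} if, moreover, $k$ is least possible, and \emph{simplest} if it arises from $A$ by adding the $k$ parameters to $k$ distinct entries. We call these parameters \emph{stars}.

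For representations $M$ and $N$, consider the linear mapping
\[
d:\bigoplus_i\Hom_\F(M_i,N_i)\to\bigoplus_{\alpha:i\to j}\Hom_\F(M_i,N_j),\qquad d(S)_\alpha=S_jM_\alpha-N_\alpha S_i .
\]
Its kernel is $\Hom(M,N)$ and its cokernel is $\Ext(M,N):=\Ext^1(M,N)$. A \emph{position} of the pair $(M,N)$ is a matrix unit in the target of $d$. If $M$ and $N$ are diagonal blocks of a larger representation, the positions of $(M,N)$ are the entries in the columns of $M$ and the rows of $N$. A \emph{pattern} for $(M,N)$ is a set of positions that gives a basis of $\Ext(M,N)$. We call $M$ \emph{exceptional} if $\End M=\F$ and $\Ext(M,M)=0$.

\begin{theorem}[\cite{gs,gsz} for $\mathbb C$ and $\mathbb R$]\label{t0}
Stars placed at a set of positions of $A=A_1\oplus\dots\oplus A_r$ give a simplest miniversal deformation if and only if this set is a pattern for $(A,A)$. This holds if and only if the set is a union of patterns for all the pairs $(A_k,A_l)$.
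\end{theorem}

\begin{proof}
The second statement holds because $d$ acts blockwise. For $\mathbb C$ and $\mathbb R$, the first is \cite[Theorem 2.1]{gs}. In the formal case, suppose that the terms of degrees $1,\dots,k-1$ of a deformation are supported on a pattern. The terms of degree $k$ are supported on it up to some $d(S)$, with $S$ homogeneous of degree $k$, and the change of bases $I-S$ removes $d(S)$. The product of these changes converges formally, so a pattern gives a versal deformation. Conversely, the linear part of a versal deformation maps onto $\Ext(A,A)$, as one sees from the deformations $A+\mu U$.
\end{proof}

We build patterns by means of three lemmas.

\begin{lemma}\label{lG}
If $M=\left[\begin{smallmatrix}M'&*\\0&M''\end{smallmatrix}\right]$ and $\Hom(M',N)=0$, then the union of patterns for $(M',N)$ and $(M'',N)$ is a pattern for $(M,N)$. If $N=\left[\begin{smallmatrix}N'&*\\0&N''\end{smallmatrix}\right]$ and $\Hom(M,N'')=0$, then the union of patterns for $(M,N')$ and $(M,N'')$ is a pattern for $(M,N)$.
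\end{lemma}

\begin{proof}
In the exact sequence
\[
\Hom(M',N)\to\Ext(M'',N)\to\Ext(M,N)\to\Ext(M',N)\to0,
\]
the mappings between the $\Ext$ spaces are induced by inserting zero columns and by deleting columns. The second statement is dual.
\end{proof}

The next construction goes back to Ringel \cite{r76}; see also \cite{wei,kw}. Let $E_1,\dots,E_r$ be representations with $\End E_a=\F$ and $\Hom(E_a,E_b)=0$ for $a\ne b$. Fix patterns for all pairs $(E_a,E_b)$. Let $\Gamma$ be the quiver with vertices $1,\dots,r$ and with an arrow $\xi:a\to b$ for each position $\xi$ in the pattern for $(E_a,E_b)$. A representation $V$ of $\Gamma$ defines the representation
\[
\widehat V=\bigoplus_a I_{V_a}\otimes E_a+\sum_\xi V_\xi\otimes\xi
\]
of $Q$. We call $V$ \emph{nilpotent} if it has a filtration whose factors are one-dimensional with zero matrices.

\begin{lemma}\label{lS}
If $V$ and $W$ are nilpotent, then $\Hom(V,W)\cong\Hom(\widehat V,\widehat W)$. Every pattern for $(V,W)$ gives a pattern for $(\widehat V,\widehat W)$: the entry $(w,v)$ of the arrow $\xi$ is replaced by the position $\xi$ in the block $(w,v)$.
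\end{lemma}

\begin{proof}
The mappings $S\mapsto\bigoplus S_a\otimes I_{E_a}$ and $U\mapsto\sum U_\xi\otimes\xi$ commute with $d$. They form a natural morphism between two complexes, each of which is an exact functor of $V$ and of $W$. If $V$ and $W$ are one-dimensional with zero matrices, this morphism is bijective on $\ker d$ and on $\operatorname{coker}d$ by the choice of $\Gamma$. The general case follows by induction and the five lemma.
\end{proof}

Let $J_m(\lambda)$ be the upper triangular Jordan block, and let $J_m:=J_m(0)$. For a monic polynomial $f$, let $\Phi(f)$ be the matrix of multiplication by $z$ on $\F[z]/(f)$ in the basis $1,z,z^2,\dots$.

\begin{lemma}[cf.\ \cite{arn,bss}]\label{lJ}
Let $Q$ be a loop.

{\rm(a)} A pattern for $(J_m(\lambda),J_n(\mu))$ is empty if $\lambda\ne\mu$. If $\lambda=\mu$, the first $\min(m,n)$ entries of the last row form a pattern.

{\rm(b)} The first $\deg\gcd(f,g)$ entries of the last column form a pattern for $(\Phi(f),\Phi(g))$.
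\end{lemma}

\begin{proof}
(a) If $\lambda\ne\mu$, then $d$ is injective and hence bijective. If $\lambda=\mu$, then $d(S)_{ba}=S_{b,a-1}-S_{b+1,a}$. So the image of $d$ consists of the matrices with zero sum along each diagonal that runs from the first column to the last row.

(b) Regard the columns $s_0,s_1,\dots$ of $S$ as elements of $\F[z]/(g)$. The columns of $d(S)$, except the last, are $s_{k+1}-zs_k$, and so they are arbitrary. If they vanish, then the last column is $-fs_0$. Thus $\operatorname{coker}d\cong\F[z]/(f,g)$.
\end{proof}

\section{Deformations of Belitskii canonical forms}\label{s3}

In this section $Q$ is any quiver and, except in Corollary \ref{cB}, $\F$ is algebraically closed. We recall Belitskii's algorithm \cite{bel} in the form given in \cite[Section 1]{ser}. The only difference is that we do not skip the blocks that happen to be already invariant.

Let $\Lambda_0=\prod_i\End_\F(A_i)$. A subalgebra $\Lambda\subset\Lambda_0$ is \emph{reduced} if the matrices $S_i$ can be divided into strips, and the set of all strips into equivalence classes, so that $\Lambda$ consists of all upper block triangular $S=(S_i)$ subject to the following conditions. First, $S_{uu}=S_{vv}$ whenever $u\sim v$. Second, the off-diagonal blocks satisfy a system of homogeneous linear equations with scalar coefficients, each of which involves only blocks $S_{uv}$ with $u$ in one class and $v$ in one class.

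The algorithm divides the entries of $A$ into \emph{boxes} $B_1,\dots,B_m$ and reduces them in turn. Suppose that $B_1,\dots,B_{l-1}$ have been reduced. Then
\begin{equation}\label{eL}
\Lambda_{l-1}:=\{S\in\Lambda_0\mid d(S)\text{ vanishes on }B_1,\dots,B_{l-1}\}
\end{equation}
is a reduced algebra. It depends only on the contents of these boxes, and its invertible elements preserve them. Its strips divide the matrices $A_\alpha$ into blocks. We order the blocks by taking the arrows in a fixed order, the horizontal strips from the bottom up, and each strip from left to right. The box $B_l$ is the first block that has not been reduced; let it be $A_{uv}$.

The blocks below $A_{uv}$ and to its left have been reduced. Each of them is a scalar matrix if its two strips are equivalent, and is zero otherwise. Hence
\begin{equation}\label{eB}
d(S)|_{B_l}=S_{uu}A_{uv}-A_{uv}S_{vv}+L(S)\qquad(S\in\Lambda_{l-1}),
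\end{equation}
where $L(S)$ is a linear combination of off-diagonal blocks $S_{u'v'}$ with $u'\sim u$ and $v'\sim v$. There are three types of boxes.
\begin{enumerate}
\item[(i)] $L\ne0$ on $\Lambda_{l-1}$. Then $L$ takes all values, and $A_{uv}$ is made zero.
\item[(ii)] $L=0$ and $u\not\sim v$. Then $A_{uv}$ is reduced by equivalence to $\left[\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right]$, where $I$ may be empty.
\item[(iii)] $L=0$ and $u\sim v$. Then $A_{uv}$ is reduced by similarity to its \emph{Weyr matrix}. This is the Jordan matrix, with eigenvalues in a fixed order and with blocks of decreasing sizes, written in a reordered basis: for each eigenvalue, one takes the first vectors of all Jordan chains, then the second vectors, and so on.
\end{enumerate}
In each case $\Lambda_l$ is again reduced. The final result depends only on the isomorphism class of $A$ and is its \emph{Belitskii canonical form}. For this form, $\Lambda_m=\End A$.

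Chen, Nie, and Xu \cite{cnx} computed the dimensions of orbits of linear systems by summing over the steps of this algorithm. The same filtration locates the stars.

\begin{theorem}\label{tB}
Let $A$ be a representation of an arbitrary quiver in Belitskii canonical form. A simplest miniversal deformation of $A$ is obtained as follows.
\begin{itemize}
\item A box of type {\rm(i)} gets no stars.
\item A box of type {\rm(ii)} becomes $\left[\begin{smallmatrix}0&I\\ *&0\end{smallmatrix}\right]$, with the lower left block filled with stars.
\item A box of type {\rm(iii)} gets the stars of Lemma {\rm\ref{lJ}(a)} for all pairs of its Jordan blocks, carried over to the reordered basis.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal T=d(\Lambda_0)$, and let $\mathcal R_l$ be the space of matrix tuples that vanish on $B_1,\dots,B_l$. By \eqref{eL}, $\mathcal T\cap\mathcal R_{l-1}=d(\Lambda_{l-1})$. By \eqref{eB}, the restriction of this space to $B_l$ consists of all matrices in case (i), of all matrices with zero lower left block in case (ii), and of all $CA_{uv}-A_{uv}C$ in case (iii). In each case the stars in $B_l$ span a direct complement of this restriction.

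Therefore any tuple can be brought to the span of the stars, box after box, by adding elements of $\mathcal T$. Suppose that a nonzero element of $\mathcal T$ lies in this span, and let $B_l$ be the first box on which it is nonzero. Its restriction to $B_l$ then lies in both complementary subspaces, which is impossible. So the stars form a pattern, and Theorem \ref{t0} applies.
\end{proof}

\begin{example}
The pair $(J_2,\left[\begin{smallmatrix}a&b\\c&0\end{smallmatrix}\right])$ with $c\ne0$ is canonical under simultaneous similarity. Its boxes are $J_2,c,0,a,b$. The third has type (i) and the others have type (iii). The deformation is
\[
\left(\begin{bmatrix}0&1\\ *&*\end{bmatrix},\begin{bmatrix}a+*&b+*\\c+*&0\end{bmatrix}\right).
\]
\end{example}

\begin{corollary}\label{cB}
Let $\F$ be any field and let $A$ be a direct sum of exceptional representations. Then the algorithm runs over $\F$ and meets no box of type {\rm(iii)}. Up to a permutation of basis vectors, its result is a direct sum of exceptional representations with entries $0$ and $1$. Theorem {\rm\ref{tB}} gives patterns for all pairs of these summands.
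\end{corollary}

\begin{proof}
Run the algorithm over the algebraic closure, using transformations over $\F$ until a box of type (iii) appears. For each class of strips and each $k$, the reduced algebra $\Lambda_m=\End A$ contains the diagonal idempotent that selects the $k$th line in every strip of this class. These idempotents are primitive and orthogonal, with sum $I$. They split the canonical form into indecomposable summands, which are exceptional by the Krull--Schmidt theorem.

A box of type (iii) would have a star on its main diagonal. Each of the idempotents satisfies $S_{uu}=S_{vv}$, so the row and the column of this star would belong to the same summand $M$. This contradicts $\Ext(M,M)=0$. Finally, the property of being a pattern does not change under field extensions.
\end{proof}

\section{Deformations of representations of tame quivers}\label{s4}

Let $Q$ be an extended Dynkin quiver without oriented cycles. This includes the Dynkin quivers, since their representations are representations of such a $Q$ that vanish at one vertex. Oriented cycles are treated in Theorem \ref{tC}.

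The Euler form $\langle x,y\rangle=\sum_ix_iy_i-\sum_{\alpha:i\to j}x_iy_j$ is nondegenerate, and
\[
\langle M,N\rangle:=\langle[M],[N]\rangle=\dim\Hom(M,N)-\dim\Ext(M,N).
\]
For integer vectors, $\langle x,x\rangle\ge0$, with equality exactly on the multiples of a positive vector $\delta$. An integer vector with $\langle x,x\rangle=1$ is a \emph{real root}; it is either positive or negative. The \emph{rank} of $x$ is $\rho(x):=\langle x,\delta\rangle=-\langle\delta,x\rangle$. We use the following facts, valid over every field \cite{dr,ars}.

\begin{enumerate}
\item[(A)] An indecomposable representation is \emph{preprojective}, \emph{regular}, or \emph{preinjective} if its rank is positive, zero, or negative. If $M$ belongs to an earlier class in this list than $N$, then $\Hom(N,M)=\Ext(M,N)=0$.

\item[(B)] The indecomposable preprojectives correspond bijectively, by their dimension vectors, to the positive real roots of positive rank. They are exceptional, and their ranks are at most $\max_i\delta_i\le6$. For any two of them, $\Hom(M,N)=0$ or $\Ext(M,N)=0$. The dual statements hold for preinjectives.

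\item[(C)] The direct sums of regular indecomposables form an abelian category. It is a direct sum of \emph{tubes}, with no homomorphisms or extensions between different tubes. A tube of \emph{period} $p$ has simple objects $E_j$, $j\in\mathbb Z/p$. Its indecomposables are uniserial, and there is one for each socle and each length. Naturally in $M$,
\begin{equation}\label{eAR}
\begin{split}
\Ext(E_{j+1},M)&\cong\Hom(M,E_j)^*,\\ \Ext(M,E_j)&\cong\Hom(E_{j+1},M)^*.
\end{split}
\end{equation}

\item[(D)] At most three tubes have period greater than $1$; we call them \emph{special}. There are none only for the Kronecker quiver, and then we declare special the tube of the $1\times1$ pencil $(0,1)$. In a special tube, $\End E_j=\F$ and $\sum_j[E_j]=\delta$. The vectors $[E_j]$ of all special tubes span the hyperplane $\rho=0$. For $\tilde D_n$ the periods are $n-2,2,2$.
\end{enumerate}

Fix a special tube of the largest period $p$ and call it \emph{main}. With its simple objects $E_j$, define the mutually inverse mappings (see Lemma \ref{lU})
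\begin{equation}\label{eS}
s(x)=x-\sum_j\langle E_j,x\rangle[E_j],\qquad s^{-1}(x)=x-\sum_j\langle x,E_j\rangle[E_j].
\end{equation}
An indecomposable preprojective $P$ is \emph{minimal} if $s^{-1}[P]$ is negative. An indecomposable preinjective $Z$ is \emph{minimal} if $s[Z]$ is negative. There are finitely many of them, since their dimension vectors are at most $6\delta$.

The \emph{table} of $Q$ contains matrices for the simple objects of the special tubes and for all minimal $P$ and $Z$. It also contains a pattern $\Pi(M,N)$ for each ordered pair of these representations. From these data we build the following \emph{canonical representations}.

\begin{enumerate}
\item[(1)] \emph{Chains} $E_j[m]$, $m\ge1$, for each special tube. Take the direct sum $E_j\oplus E_{j+1}\oplus\dots\oplus E_{j+m-1}$. For each two consecutive summands $E_k,E_{k+1}$, put $1$ at the position of $\Pi(E_{k+1},E_k)$; this pattern has one element by \eqref{eAR}.

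\item[(2)] $P(n)$, for $P$ minimal preprojective and $n\ge0$. Take the direct sum of $P$ and of one chain $E_j[n]$ of the main tube for each $j$ and each position of $\Pi(E_j,P)$. Put $1$ at this position, in the columns of the first block of the chain and the rows of $P$. In particular, $P(0)=P$.

\item[(3)] $Z(n)$, for $Z$ minimal preinjective and $n\ge0$. Dually, take one chain $E_{j-n+1}[n]$ for each $j$ and each position of $\Pi(Z,E_j)$. Put $1$ at this position, in the columns of $Z$ and the rows of the last block of the chain.
\end{enumerate}

The diagonal blocks taken from the table are called \emph{cells}. The $k$th \emph{layer} of $P(n)$ or $Z(n)$ consists of the cells at distance $k$ from $P$ or $Z$ along the chains. Thus $P$ or $Z$ is layer $0$, and layer $n$ is the last. We complete the table by patterns $\Pi(P(1),P')$ and $\Pi(Z',Z(1))$ for all minimal $P,P',Z,Z'$.

The remaining canonical representations come from pencils. Choose a sink or a source $e$ with $\delta_e=1$, and let $\vec e$ be its unit vector. Let $X$ and $Y$ be the representations (2) and (3) with $[X]+[Y]=\delta$ and
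\[
[X]=s(\vec e)\ \text{ if $e$ is a sink},\qquad [Y]=s^{-1}(\vec e)\ \text{ if $e$ is a source}.
\]
For the Kronecker quiver, we take instead the two simple representations. Rule (d) below assigns to the pair $(Y,X)$ two positions $\xi_0,\xi_1$ (see Lemma \ref{lK}). For a pencil $(A,B)$, put
\[
K(A,B)=\begin{bmatrix}I\otimes X&A\otimes\xi_0+B\otimes\xi_1\\0&I\otimes Y\end{bmatrix}.
\]
\begin{enumerate}
\item[(4)] $K(I,\Phi(f^k))$ with $f$ monic irreducible (the \emph{first kind}), and $K(J_k,I)$ (the \emph{second kind}), $k\ge1$. We omit those that lie in special tubes. This excludes one eigenvalue in $\F\cup\{\infty\}$ for each special tube; it is identified in Case 5 below.
\end{enumerate}

If $\mathcal M$ and $\mathcal N$ are sets of cells of $M$ and $N$, then $\Pi(\mathcal M,\mathcal N)$ denotes the union of the table patterns for all pairs of these cells, each placed in its own block. If $N$ is of the form (2) or (3) and $E$ is a simple object of a special tube, then $N_E$ denotes the last layer of $N$ if the tube is main, and layer $0$ otherwise.

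\begin{theorem}\label{tT}
Every representation of $Q$ is isomorphic to a direct sum of representations {\rm(1)--(4)}, unique up to the order of summands. A simplest miniversal deformation of this sum has stars at the following positions of the ordered pairs $(M,N)$ of its summands, and nowhere else.
\begin{enumerate}
\item[\rm(a)] $M=E_i[m]$ and $N=E_j[n]$, in the same tube:
\[
\Pi(\text{the first $\min(m,n)$ cells of }M,\ \text{the last cell of }N).
\]
\item[\rm(b)] $M=P(m)$ and $N=P'(n)$: the set $\Pi(P,P')$ if $m=n$, and
\[
\Pi(P(1),P')\cup\Pi(\text{layers }2,\dots,m-n\text{ of }M,\ P')\quad\text{if }m>n.
\]
$M=Z'(n)$ and $N=Z(m)$: the set $\Pi(Z',Z)$ if $m=n$, and
\[
\Pi(Z',Z(1))\cup\Pi(Z',\ \text{layers }2,\dots,m-n\text{ of }N)\quad\text{if }m>n.
\]
\item[\rm(c)] $M$ is a chain and $N=P(n)$: the sets $\Pi(E,N_E)$ for all cells $E$ of $M$.

$M=Z(m)$ and $N$ is a chain: the sets $\Pi(M_E,E)$ for all cells $E$ of $N$.
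\item[\rm(d)] $M=Z(m)$ and $N=P(n)$:
\[
\Pi(\text{all cells of }M,\ P)\cup\Pi(\text{layer $m$ of }M,\ \text{layers }1,\dots,n\text{ of }N).
\]
\item[\rm(e)] $M$ and $N$ are of the form {\rm(4)} and of the same kind: the position $\xi$ in the blocks that Lemma {\rm\ref{lJ}} prescribes for their two matrices $\Phi$ or $J$. Here and in {\rm(f)}, $\xi=\xi_1$ for the first kind and $\xi=\xi_0$ for the second.
\item[\rm(f)] $M$ is of the form {\rm(4)} and $N=P(n)$: if $P\ne X$, the positions given by {\rm(b)} and {\rm(d)} for $(X,P)$ and $(Y,P)$, for all copies of $X$ and $Y$ in $M$; if $P=X$, the position $\xi$ of $(Y,P)$ for all copies of $Y$.

$M=Z(m)$ and $N$ is of the form {\rm(4)}: if $Z\ne Y$, the positions given by {\rm(d)} and {\rm(b)} for $(Z,X)$ and $(Z,Y)$, for all copies of $X$ and $Y$ in $N$; if $Z=Y$, the position $\xi$ of $(Z,X)$ for all copies of $X$.
\end{enumerate}
\end{theorem}

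Transposing all matrices reverses the arrows and interchanges (2) with (3) and $s$ with $s^{-1}$. So it suffices to prove one of any two dual statements.

Let $M$ be an indecomposable preprojective, with chosen patterns for the pairs $(E_j,M)$ of the main tube. For each $j$ and each position of the $j$th pattern, add a direct summand $E_j$ to $M$ and put $1$ at this position. We obtain an extension
\[
0\to M\to M^+\to L_M\to0,
\]
in which $L_M$ is the direct sum of the new cells. The passage from $M$ to $M^+$ is the tubular shift of \cite{lp,mel}. We prove the properties that we need; the essential one is that the shift does not move the stars.

\begin{lemma}\label{lU}
The mappings \eqref{eS} are mutually inverse and preserve the Euler form and the rank. Let $M$ and $N$ be indecomposable preprojectives.
\begin{enumerate}
\item[\rm(i)] $M^+$ is an indecomposable preprojective, $[M^+]=s[M]$, and $\Pi(E_k,L_M)$ is a pattern for $(E_k,M^+)$.
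\item[\rm(ii)] Every pattern for $(M,N)$ is a pattern for $(M^+,N^+)$.
\item[\rm(iii)] If $P$ is minimal, then $\Hom(M^+,P)=\Ext(P,M^+)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_j=\langle E_j,x\rangle$ and $b_j=\langle E_j,y\rangle$. By \eqref{eAR}, we have $\langle x,E_j\rangle=-a_{j+1}$ and $\langle E_i,\sum b_j[E_j]\rangle=b_i-b_{i-1}$. Hence
\[
\langle sx,sy\rangle=\langle x,y\rangle-\sum a_jb_j+\sum a_{j+1}b_j+\sum a_j(b_j-b_{j-1})=\langle x,y\rangle .
\]
Similarly, $\langle sx,E_j\rangle=-a_j$, which gives the formula for $s^{-1}$. Also $s[E_j]=[E_{j+1}]$ and $s\delta=\delta$, so the rank is preserved.

By construction, the connecting mapping $\Hom(E_k,L_M)\to\Ext(E_k,M)$ is bijective. Since $\Hom(E_k,M)=0$, it follows that
\[
\Hom(E_k,M^+)=0,\qquad\Ext(E_k,M^+)\cong\Ext(E_k,L_M).
\]
This gives the pattern in (i). It follows also that, for all $k$, the first of the mappings
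\begin{equation}\label{eZ}
\Ext(E_k,M)\to\Ext(E_k,M^+),\qquad\Hom(M^+,E_k)\to\Hom(M,E_k)
\end{equation}
is zero. By \eqref{eAR}, the second is zero too, and $\Ext(M^+,E_k)=0$. The same holds for $N$.

(ii) Consider the natural mappings
\[
\Ext(M,N)\xleftarrow{\ \pi\ }\Ext(M^+,N)\xrightarrow{\ \iota\ }\Ext(M^+,N^+).
\]
The mapping $\pi$ is surjective, and so is $\iota$ because $\Ext(M^+,L_N)=0$. The kernel of $\pi$ is the image of $\Ext(L_M,N)$. It is annihilated by $\iota$, since $\Ext(L_M,N)\to\Ext(L_M,N^+)$ is zero by \eqref{eZ}. The kernel of $\iota$ is the image of $\Hom(M^+,L_N)$. It is annihilated by $\pi$, since $\Hom(M^+,L_N)\to\Hom(M,L_N)$ is zero by \eqref{eZ}. Thus $\ker\pi=\ker\iota$. Regard a pattern for $(M,N)$ as a set of positions of $(M^+,N)$. It is mapped to a basis by $\pi$, and hence by $\iota$.

(i) The equality $[M^+]=s[M]$ holds because $\dim\Ext(E_j,M)=-\langle E_j,M\rangle$. By (ii), $\Ext(M^+,M^+)=0$, and so $\dim\End M^+=\langle sM,sM\rangle=1$. Thus $M^+$ is indecomposable, and its rank is $\rho(M)>0$.

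(iii) By (B), $s^{-1}[P]=-[Z]$ for an indecomposable preinjective $Z$. By (A),
\[
\langle M^+,P\rangle=-\langle M,Z\rangle\le0,\qquad\langle P,M^+\rangle=-\langle Z,M\rangle\ge0 .
\]
For each of these two pairs, $\Hom$ or $\Ext$ vanishes by (B). This proves (iii).
\end{proof}

Embeddings of the category of pencils are a classical tool \cite{dr}. Our choice of $X$ and $Y$ is made for the sake of the last statement of the next lemma, which makes rule (f) independent of the eigenvalues.

\begin{lemma}\label{lK}
The vectors $[X]$ and $[Y]$ are positive real roots of ranks $1$ and $-1$. We have
\[
\Hom(X,Y)=\Hom(Y,X)=\Ext(X,Y)=0,\qquad\dim\Ext(Y,X)=2.
\]
Moreover, $\Hom(X,P)=0$ for all minimal $P\ne X$, and $\Hom(Z,Y)=0$ for all minimal $Z\ne Y$.
\end{lemma}

\begin{proof}
For the Kronecker quiver, $X$ and $Y$ are the only minimal representations, and the lemma is clear. Let $p\ge2$. By duality we may suppose that $e$ is a sink. The simple representation $T$ at $e$ is then projective of rank $1$. Number the main tube so that $E_0$ is its only simple object that is nonzero at $e$. Then $[X]=\vec e+[E_1]$ and $[Y]=\delta-[X]\ge[E_0]-\vec e\ge0$. This proves the first statement. The second follows from (A) and from $\langle X,Y\rangle=0$, $\langle Y,X\rangle=-2$.

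Since $X\cong T^+$, Lemma \ref{lU}(iii) gives $\Hom(X,P)=0$. Let $Z$ be minimal. Then $s[Z]=-[P']$ for an indecomposable preprojective $P'$, and
\[
\langle Z,Y\rangle=-\langle P',s[Y]\rangle,\qquad s[Y]=\delta-\vec e-[E_1]-[E_2].
\]
If $p\ge3$, then $s[Y]$ is a positive real root of negative rank, so $\langle Z,Y\rangle\le0$ by (A). If $p=2$, then $s[Y]=-\vec e$ and $\langle Z,Y\rangle=\langle P',T\rangle$. A nonzero homomorphism $P'\to T$ splits, so this number is positive only if $P'\cong T$, that is, $Z=Y$. It remains to apply (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tT}]
We must show that (1)--(4) list each indecomposable exactly once and, by Theorem \ref{t0}, that (a)--(f) are patterns. If a pair $(M,N)$ does not fall under one of the following cases or its dual, then $\Ext(M,N)=0$ by (A) and (C).

\medskip\noindent\emph{Case 1: two chains of one tube.}
Apply Lemma \ref{lS} to the simple objects of the tube. By \eqref{eAR}, $\Gamma$ is an oriented cycle. The chain $E_j[m]$ is $\widehat V$, where $V$ is the Jordan block $J_m$ whose basis vectors are placed at the vertices $j,j+1,\dots$ of $\Gamma$. So $E_j[m]$ is indecomposable. It has socle $E_j$ and length $m$, and hence the chains list the indecomposables of the tube.

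For two such representations of $\Gamma$, the mapping $d$ is a homogeneous component of $S\mapsto SJ_m-J_nS$ with respect to the grading by vertices. Positions are homogeneous. So we obtain a pattern by retaining those positions of Lemma \ref{lJ}(a) that correspond to arrows of $\Gamma$. Lemma \ref{lS} turns it into (a).

\medskip\noindent\emph{Case 2: two preprojectives.}
By Lemma \ref{lU}(i) and induction, $P(n+1)=P(n)^+$. So $P(n)$ is an indecomposable preprojective of dimension $s^n[P]$. If $x$ is a positive real root of positive rank, then $s^{-1}x$ is a real root of the same rank. It has a smaller sum of coordinates, since the numbers $\langle x,E_j\rangle$ are nonnegative with sum $\rho(x)$. Thus $x=s^n[P]$ for exactly one minimal $P$ and one $n\ge0$. By (B), the representations (2) list the indecomposable preprojectives.

By Lemma \ref{lU}(ii), we may subtract $\min(m,n)$ from both $m$ and $n$. If $m=n$, we obtain $\Pi(P,P')$. If $m<n$, the pattern is empty by Lemma \ref{lU}(iii). If $m>n$, we start with $\Pi(P(1),P')$ and add the layers $2,\dots,m-n$ one at a time. Lemma \ref{lG} applies because $\Hom(P(k),P')=0$ for $k\ge1$. This gives (b).

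\medskip\noindent\emph{Case 3: $M$ is a chain and $N=P(n)$.}
There are no nonzero homomorphisms from regular representations to $N$. By Lemma \ref{lG}, it suffices to consider one cell $E$ of $M$. If $E$ is in the main tube, use Lemma \ref{lU}(i). Otherwise $\Hom(E,N/P)=\Ext(E,N/P)=0$, and Lemma \ref{lG} gives $\Pi(E,P)$. This proves (c).

\medskip\noindent\emph{Case 4: $M=Z(m)$ and $N=P(n)$.}
Since $\Hom(M,N/P)=0$, we may unite patterns for $(M,P)$ and $(M,N/P)$. The layers $1,\dots,m$ form a regular subrepresentation of $M$, so Lemma \ref{lG} shows that $\Pi(\text{all cells of }M,P)$ is a pattern for $(M,P)$. The quotient $N/P$ is a direct sum of chains of the main tube, and (c) gives a pattern for $(M,N/P)$. This proves (d).

\medskip\noindent\emph{Case 5: two representations of the form} (4).
By Lemma \ref{lK}, we can apply Lemma \ref{lS} to $X$ and $Y$, and $\Gamma$ is the Kronecker quiver. So $K$ is fully faithful and transfers patterns. The pencils in (4), before any omission, list the indecomposable square pencils. Their images under $K$ are indecomposable, regular, and pairwise non-isomorphic.

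Let $H$ be an indecomposable in a tube that is not special. We show that $H\cong K(A,B)$. By \cite{cb,r94}, the exceptional pair $(Y,X)$ extends to a complete exceptional sequence $(Y,X,F_3,F_4,\dots)$. Moreover, the representations $H'$ with $\Hom(F_k,H')=\Ext(F_k,H')=0$ for all $k$ form the smallest exact abelian subcategory that contains $X$ and $Y$ and is closed under extensions. Since $\End X=\End Y=\F$ and $\Hom(X,Y)=\Hom(Y,X)=0$, this subcategory consists of the representations filtered by $X$ and $Y$ \cite{r76}. We have $\rho(F_k)=\langle F_k,X\oplus Y\rangle=0$ and $\Ext(F_k,F_k)=0$, so each $F_k$ lies in a special tube. Thus $H$ is filtered by $X$ and $Y$. As $\Ext(X,X)=\Ext(Y,Y)=\Ext(X,Y)=0$, we get $H\cong K(A,B)$. The pencil is square because $\rho(H)=0$.

Next we identify the omitted eigenvalues. For a simple object $E$ of a special tube, $\dim\Hom(E,Y)=\dim\Ext(E,X)$, and the sum of these dimensions over the tube is $\rho(X)=1$. For the one $E$ with nonzero spaces, $\xi_0$ and $\xi_1$ induce scalars $c_0,c_1:\Hom(E,Y)\to\Ext(E,X)$, and
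\[
\Hom(E,K(A,B))\cong\ker(c_0A+c_1B).
\]
For the other simple objects of the tube this $\Hom$ is zero. We have $(c_0,c_1)\ne(0,0)$, since otherwise $K(1,0)$ and $K(0,1)$ would have the same socle and dimension, and so would be isomorphic. Hence a representation from (4) lies in this tube exactly when $c_0A+c_1B$ is singular.

For two pencils of the same kind, the perturbation of the identity matrix can be removed. To keep it removed, the two components of $S$ must be equal, and we arrive at Lemma \ref{lJ}. For pencils of different kinds, $\Hom$ and the Euler form vanish, and hence so does $\Ext$. This proves (e).

\medskip\noindent\emph{Case 6: $M$ is of the form} (4) \emph{and $N=P(n)$.}
By (C), $\Hom(M,N/P)=\Ext(M,N/P)=0$, so we may replace $N$ by $P$. If $P\ne X$, then $\Hom(X,P)=0$ by Lemma \ref{lK}, and Lemma \ref{lG} gives the first rule. If $P=X$, then by Lemma \ref{lS} we need a complement to the space of pairs $(uA,uB)$, where $u$ is an arbitrary row. The pairs $(0,*)$ form one if $A=I$, and the pairs $(*,0)$ form one if $B=I$. This proves (f).
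\end{proof}

\begin{remark}\label{rE}
Except for the Kronecker quiver, the representations in the table are exceptional. They can be constructed by reflection functors \cite{dr}; see also \cite{km}. Corollary \ref{cB}, applied to their direct sum, gives matrices with entries $0$ and $1$ together with all the patterns $\Pi(M,N)$. For the remaining patterns, let $L$ be layer $1$ of $P(1)$. By Lemma \ref{lU}(iii), the sequence
\begin{equation}\label{eT}
0\to\Hom(P,P')\to\Ext(L,P')\to\Ext(P(1),P')\to\Ext(P,P')\to0
\end{equation}
is exact. So $\Pi(P(1),P')$ is obtained from $\Pi(P,P')\cup\Pi(L,P')$ by deleting the pivot positions of the subspace $\Hom(P,P')$ of $\Ext(L,P')$. The latter space has dimension at most $\rho(P)\rho(P')\le36$. The patterns $\Pi(Z',Z(1))$ are dual.
\end{remark}

\begin{remark}
The proof uses only that the matrices $\Phi(f^k)$ list the indecomposable operators and that patterns for them are known. Over $\mathbb C$ or $\mathbb R$, they may be replaced by Jordan or real Jordan blocks, with the patterns of \cite[Theorem 3.1]{gs}.
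\end{remark}

\section{Deformations of cycles and of representations of type $\tilde D_n$}\label{s5}

For the Kronecker quiver, the table consists of the simple representations $P$ and $Z$ and the pencil $E=(0,1)$. Each of $\Pi(E,E)$, $\Pi(E,P)$, and $\Pi(Z,E)$ is the entry of the first matrix, $\Pi(Z,P)$ consists of both entries, and all other patterns are empty. We now give the tables for the other quivers of the two infinite series.

Let $U$ be a set of vertices that spans a tree in $Q$. Denote by $T_U$ the representation with the space $\F$ at each vertex of $U$, zero spaces elsewhere, and the matrix $[1]$ on each arrow inside $U$. Such representations are called \emph{thin}. The positions of $(T_U,T_V)$ are the arrows that start in $U$ and end in $V$.

\begin{theorem}\label{tD}
Let $Q$ be of type $\tilde A_n$ $(n\ge2)$ or $\tilde D_n$ $(n\ge4)$, with any orientation that is not cyclic. Its table can be chosen as follows, over every field.
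\begin{enumerate}
\item[\rm(i)] All representations in the table are thin.
\item[\rm(ii)] To obtain $\Pi(T_U,T_V)$, take all arrows from $U$ to $V$ and delete those with both ends in $U\cap V$. Then, for each connected component of $U\cap V$, delete one of the remaining arrows that touch it, if there is any.
\item[\rm(iii)] Let $L$ be layer $1$ of $P(1)$. Then $\Pi(P(1),P')$ is $\Pi(P,P')\cup\Pi(L,P')$, from which any one position of $\Pi(L,P')$ is deleted if $\langle P,P'\rangle>0$. The patterns $\Pi(Z',Z(1))$ are dual.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) It suffices to show that the dimension vectors have entries $0$ and $1$ and differ from $\delta$. By duality we may ignore the preinjectives. A minimal $P$ of rank $1$ satisfies $[P]\le[E_j]$ for some $j$. For $\tilde A_n$ this finishes the proof, since all ranks are $1$ and $[E_j]<\delta=(1,\dots,1)$ in each special tube.

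Let $Q$ be of type $\tilde D_n$. For an indecomposable preprojective $M$ and any special tube, put $h_j=\langle M,E_j\rangle$. Then $h_j\ge0$ and $\sum h_j=\rho(M)\le2$. The vector $x=[M]-[E_j]$ has nonzero rank, so
\[
1\le\langle x,x\rangle=2-h_j+h_{j-1}.
\]
Hence $h_j\in\{0,1\}$. If $M$ is the projective representation $P_v$ at a vertex $v$, then $h_j=\dim(E_j)_v$. Thus all $E_j$ are thin, and so are the minimal $P$ of rank $1$.

The $n-3$ representations $P_v$ with $\delta_v=2$ are thin and have rank $2$. They are minimal, since the $v$th coordinate of $s^{-1}[P_v]$ is $-1$. We show that there are no other minimal $P$ of rank $2$. By (D), the numbers $h_j$ of the three special tubes determine $[M]$ modulo $\delta$. If $\rho(M)=2$, these numbers are $1,1$ in each of the two tubes other than the main one. So the vectors $[M]$ of rank $2$ fall into at most $\binom p2$ classes modulo $\delta$, where $p=n-2$, and into at most $p(p-1)$ classes modulo $2\delta$.

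On the other hand, $[P(k+p)]=[P(k)]+2\delta$ if $\rho(P)=2$. By the uniqueness in Theorem \ref{tT}, the vectors $[P(k)]$ with $P$ minimal of rank $2$ and $0\le k<p$ are pairwise incongruent modulo $2\delta$. So there are at most $p-1=n-3$ such $P$.

(ii) Here $S$ is a function on $U\cap V$. If we extend it by zero, then $d(S)_\alpha=S_j-S_i$ for each arrow $\alpha:i\to j$ from $U$ to $V$. The components of $U\cap V$ are trees, so the entries on the arrows inside them can be made zero. To keep them zero, $S$ must be constant on each component. This constant is added to, or subtracted from, the entry of each remaining arrow that touches the component. A remaining arrow touches at most one component, and the rule follows.

(iii) Use \eqref{eT}. By (B), $\Hom(P,P')\ne0$ if and only if $\langle P,P'\rangle>0$; suppose that this holds. By \eqref{eAR}, the set $\Pi(L,P')$ has $\sum_j\langle P,E_j\rangle\langle P',E_j\rangle$ elements, which is at most two. If it has one element, this is the pivot. If it has two, then $P$ and $P'$ have rank $2$ and the same numbers $h_j$. Their dimension vectors are then congruent modulo $\delta$, and so $P=P'$ by (i). The space $\Hom(P,P)$ is spanned by the identity, whose image in $\Ext(L,P)$ is, up to sign, the sum of the two positions. Either of them can be deleted.
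\end{proof}

\begin{example}
Consider quadruples of subspaces, that is, the quiver with arrows $\alpha_i:i\to0$, $i=1,2,3,4$. Take the main tube with $E_1=T_{\{0,1,2\}}$ and $E_2=T_{\{0,3,4\}}$, and let $P=T_{\{0\}}$. By Theorem \ref{tD}, we may choose
\[
\Pi(E_1,P)=\Pi(E_1,E_2)=\{\alpha_2\},\qquad\Pi(E_2,P)=\Pi(E_2,E_1)=\{\alpha_4\}.
\]
Then $P(k)$ consists of four $k$-dimensional subspaces of $\F^{2k+1}$. Each of the layers $1,\dots,k$ contributes one column to each matrix. For $m>k$, the deformation of $P(m)\oplus P(k)$ has $2(m-k)-1$ stars, all in the row of layer $0$ of $P(k)$. They occupy the columns of the layers $1,\dots,m-k$ of $P(m)$ in the second matrix, and of the layers $2,\dots,m-k$ in the fourth.
\end{example}

It remains to consider the oriented cycle with vertices $j\in\mathbb Z/p$, $p\ge1$, and arrows $j+1\to j$. Let $E_j$ be the one-dimensional representation at $j$ with zero matrices. Let $\Pi(E_i,E_j)$ be the arrow $i\to j$ if there is one, and empty otherwise. By Fitting's lemma, an indecomposable representation is either nilpotent or has only nonsingular matrices. The indecomposables are therefore the chains $E_j[m]$ and the representations $(I,\dots,I,\Phi(f^k))$ with $f\ne z$ monic irreducible.

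\begin{theorem}\label{tC}
A simplest miniversal deformation of a direct sum of these representations has the stars of Theorem {\rm\ref{tT}(a)} for each pair of chains, the stars of Lemma {\rm\ref{lJ}(b)} in the last matrix for each pair of nonsingular summands, and no other stars.
\end{theorem}

\begin{proof}
Pairs of chains were treated in Case 1 of the proof of Theorem \ref{tT}. For two nonsingular summands, the perturbations of the identity matrices can be removed. To keep them removed, all $S_j$ must be equal, and Lemma \ref{lJ}(b) applies. If one summand is nilpotent and the other is nonsingular, then $\Hom$ vanishes. In this case $d$ is an injective mapping between spaces of equal dimension, so $\Ext$ vanishes too.
\end{proof}

\end{document}
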